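\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theAssumption}{A.\arabic{Assumption}}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\hth}{\widehat\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal local and global inference in\\ generalized smoothing spline models}
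\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how short an honest confidence interval can be in nonparametric likelihood and quasi-likelihood regression. On the link scale, the regression function lies in a convex class of finite Rademacher width, such as a ball of any reproducing kernel Hilbert space with bounded kernel. Our tool is a weighted functional Bahadur representation. Its remainder is controlled for every design and sample size, with no condition on eigenfunctions, bandwidth or dimension. Four results follow. (i)~For every linear functional and every design, the minimax risk and the shortest honest interval are given, up to constants, by a modulus of continuity. (ii)~For equicontinuous Donsker classes and designs without isolated points, one-sided bounds attain the exact minimax constant, and two-sided 95\% intervals are within a factor $1.2$ of the shortest. (iii)~Simultaneous bands lose at most a square-root logarithmic factor at each point. (iv)~In the setting of (ii), two convex hypotheses are asymptotically no harder to separate than their closest pair. Thus Donoho's theory of optimal inference holds under a nonlinear link, although the set of mean functions is not convex. We also show that the dependence on the width is sharp, and that the penalized likelihood estimate itself can miss the optimal rate by a power of $n$ for every value of the smoothing parameter.
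\end{abstract}

\noindent\textit{Key words and phrases.} Convex hypotheses, functional Bahadur representation, honest confidence interval, modulus of continuity, simultaneous confidence band, smoothing spline.

\section{Introduction}\label{sec:intro}

Smoothing splines and related kernel methods are routinely fitted to binary, count and other non-Gaussian responses; see \cite{W90,G13}. Shang and Cheng \cite{SC13} gave these fits a frequentist theory of inference, based on a functional Bahadur representation (FBR) of the penalized likelihood estimate. Their confidence intervals concern one covariate and a design with uniformly bounded eigenfunctions. They are valid at a fixed true function once the bias has been made negligible. Later work treats linear functionals of kernel ridge regression \cite{TZ24}, its confidence bands \cite{SV23}, smoothing spline ANOVA with independent uniform covariates \cite{CL26}, and convergence rates for general losses \cite{K26}. A basic question remains. Given a likelihood, a design and a function class, what is the shortest interval that is \textit{honest}, meaning valid uniformly over the class, and which procedure attains it?

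To see the difficulty, compare two models: (i)~normal regression, $Y_i\sim N(g(z_i),1)$; (ii)~logistic regression, $P(Y_i=1)=e^{g(z_i)}/(1+e^{g(z_i)})$. In both, $g$ belongs to a convex class $\G$ and the target is a linear functional $L(g)$, for instance $g(z_0)$. Donoho \cite{D94} answered the question in model (i). For every design, class and functional, the optimal length is governed by the modulus of continuity
\begin{equation}\label{modulus}
\omega_n(\delta)=\sup\Bigl\{L(f)-L(g): f,g\in\G,\ \sum_{i=1}^n\bigl(f(z_i)-g(z_i)\bigr)^2\le\delta^2\Bigr\},
\end{equation}
and estimates that are affine in the responses are nearly optimal. The limits of adaptation \cite{L97,CL04} and the exactly optimal one-sided intervals of Armstrong and Koles\'ar \cite{AK18} rest on this result. In model (ii) the argument breaks down. The set of mean vectors is not convex, and $L$ is not linear in the means.

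The general theories beyond the normal model keep convexity on the scale of the distribution or its mean \cite{DL91,JN09,GJN15,PW19}. They cover a convex class of success probabilities, but not a roughness penalty on the logit. Hirshberg and Wager \cite{HW18} point out this obstacle and overcome it for average partial effects in sparse single-index models. Other results under a nonlinear link concern functionals estimable at rate $n^{-1/2}$ \cite{vdL25}, limit laws of undersmoothed sieve estimates \cite{CL14}, or asymptotic equivalence for H\"older classes on an equispaced univariate design \cite{GN98}. To our knowledge, none of them characterizes optimal inference for a general design, class and functional.

We obtain such a characterization from a \textit{weighted FBR}. Given any weights $w_1,\ldots,w_n$, we maximize over $\G$ the likelihood weighted by $|w_i|$, take one scoring step at each design point, and sum the results with weights $w_i$. This statistic equals $\sum_iw_ig(z_i)$ plus a sum of independent scores, up to a remainder of order $W(\sum_iw_i^2)^{1/2}$, where $W$ is the Rademacher width of $\G$. It can therefore replace the linear statistic $\sum_iw_iY_i$ throughout the normal theory. For kernel weights the construction is a relative of one-step local quasi-likelihood \cite{FC99}. A first stage weighted according to the target also appears in \cite{MWB22}, for a functional that is linear in the mean. Minimax weights are combined with a pilot fit in \cite{HW18,HW21}.

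For local inference, we prove that the minimax risk and the optimal honest length have the order of $\omega_n$ in every smooth likelihood model. The statement holds for each sample size, each design and each linear functional, whenever $W<\infty$. We then find the exact constant. With distance measured by Fisher information, the optimal excess length of a one-sided bound is asymptotically equal to the modulus. This sharper result covers every continuous kernel on a compact domain, with covariates drawn from an arbitrary distribution. It includes thin-plate and tensor-product splines in all dimensions, boundary points, derivatives and singular designs.

For global inference, we construct finite-sample simultaneous confidence bands whose width at each point is within a square-root logarithmic factor of the pointwise optimum. We also identify the maximin power between two convex hypotheses. Asymptotically it equals the power of the Neyman--Pearson test between their closest members.

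Two negative results mark the limits of the theory. First, the penalized likelihood estimate cannot take the place of the weighted one. For a certain bounded kernel its worst-case error is at least of order $n^{-1/3}$ at every smoothing parameter, while the optimal rate is $n^{-1/2}$. Second, the ratio of the minimax risk to the modulus can be of order $W$, so the finiteness of $W$ cannot be dropped.

Our study is theoretical, and some restrictions should be noted. As in the normal theory, the class must be specified in advance; Remark~\ref{rem:tuning} explains why. It must also be uniformly bounded. The exact constants require a known variance function, and they are obtained for tests and one-sided bounds only. The finite-sample constants have not been optimized.

Section~\ref{sec:prelim} states the assumptions, and Section~\ref{sec:fbr} develops the weighted FBR. Local and global inference are treated in Sections~\ref{sec:local} and~\ref{sec:global}. Section~\ref{sec:ex} contains four examples, including the two negative results. The proofs are collected in Section~\ref{sec:proofs}.

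\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and assumptions}

Independent responses $Y_1,\ldots,Y_n$ are observed at points $z_1,\ldots,z_n$ of a set $\Z$. The design is nonrandom, may have ties and may change with $n$. A random design is handled by conditioning. Let $\I$ be a compact interval, and for each $\theta\in\I$ let $\mathcal P_\theta$ be a set of distributions. The model states that the law of $Y_i$ belongs to $\mathcal P_{g(z_i)}$ for an unknown $g\colon\Z\to\I$. We write $P_g$ for any such joint law, and suprema and infima over $g$ also range over these laws.

For a function $f$ put $\vf=(f(z_1),\ldots,f(z_n))$. The usual norms on $\R^n$ are $|\cdot|_1$, $|\cdot|_2$ and $|\cdot|_\infty$. Let $\Phi$ be the standard normal distribution function and $q_\alpha=\Phi^{-1}(1-\alpha)$. Our procedures use a criterion function $\ell(y;a)$ and a normalized score $\psi(y;a)$.

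\begin{Assumption}\label{A1}
There are a function $U$ and a constant $C_0\ge1$ such that the following hold for all $a,a',\theta\in\I$ and every $Y$ with law in $\mathcal P_\theta$.

(a) $E\exp\{U(Y)/C_0\}\le2$, $|\psi(y;a)|\le U(y)$ and
\[
|\ell(y;a)-\ell(y;a')|+|\psi(y;a)-\psi(y;a')|\le U(y)|a-a'|.
\]

(b) $E\{\ell(Y;\theta)-\ell(Y;a)\}\ge(a-\theta)^2/C_0$.

(c) $|a+E\psi(Y;a)-\theta|\le C_0(a-\theta)^2$.
\end{Assumption}

This is all that the finite-sample upper bounds need. The next assumption is used for exact constants.

\begin{Assumption}\label{A2}
There is a known, continuous, positive function $I$ on $\I$ with $E\psi(Y;\theta)^2=1/I(\theta)$ for every law in $\mathcal P_\theta$.
\end{Assumption}

We denote the extreme values of $I$ by $I_{\min}$ and $I_{\max}$. For lower bounds we require that $I$ be the Fisher information of a parametric submodel.

\begin{Assumption}\label{A3}
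Each $\mathcal P_\theta$ contains a law with positive density $p(\cdot\,;\theta)$ with respect to a common measure. The function $\log p(y;\theta)$ has three derivatives in $\theta$, each bounded in absolute value by $U(y)$. Under $p(\cdot\,;\theta)$, the first derivative has mean $0$ and variance $I(\theta)$, and the second has mean $-I(\theta)$.
\end{Assumption}

Both types of model in \cite{SC13} fit this framework. In a quasi-likelihood model, $EY=F(\theta)$ and $\operatorname{Var}Y=\mathcal V(F(\theta))$. Suppose that $F$ is twice continuously differentiable with $F'>0$, that $\mathcal V$ is continuous and positive, and that $Y$ is uniformly subexponential. Then Assumptions \ref{A1} and \ref{A2} hold with $U(y)$ a multiple of $1+|y|$ and
\begin{equation}\label{ql}
\ell(y;a)=ya-\int^aF(t)\,dt,\qquad \psi(y;a)=\frac{y-F(a)}{F'(a)},\qquad I(a)=\frac{F'(a)^2}{\mathcal V(F(a))}.
\end{equation}
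This $\ell$ is concave for every link. In a likelihood model satisfying Assumption~\ref{A3} with subexponential $U$, concave $\log p$ and positive Lipschitz $I$, one may take $\ell=\log p$ and $\psi=I^{-1}\partial\ell/\partial a$. Parts (b) and (c) then follow from Taylor's formula and concavity. Logistic, probit and Poisson regression satisfy all three assumptions.

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $C_0$ and $\I$.

\subsection{Function classes and moduli of continuity}

Throughout, $\G$ is a nonempty convex class of functions from $\Z$ to $\I$. The target $L$ is a bounded affine functional on $\G$ and may depend on $n$. Let $\xi_1,\xi_2,\ldots$ be independent random signs, and define
\begin{equation}\label{width}
W(\eta)=\sup\ E\sup\Bigl\{\sum_{i=1}^nu_i\xi_ih(z_i): h\in\G-\G,\ |\vh|_\infty\le\eta\Bigr\},\qquad W=W(\infty).
\end{equation}
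The outer supremum is over all $n$, all designs and all $u$ with $|u|_2=1$. We call $W$ the \textit{width} of $\G$. Gin\'e and Zinn \cite{GZ91} used Gaussian analogues of these quantities to characterize uniform Donsker classes.

\begin{Proposition}\label{prop:width}
\textup{(a)} If $\G$ lies in a ball of radius $M$ of a reproducing kernel Hilbert space (RKHS) whose kernel satisfies $K(z,z)\le\kappa^2$, then $W\le2M\kappa$. If also $\Z$ is a compact metric space and $K$ is continuous, then $\G$ is equicontinuous and $W(\eta)\to0$ as $\eta\to0$.

\textup{(b)} If $\G$ has a finite uniform entropy integral, then $W<\infty$ and $W(\eta)\to0$ as $\eta\to0$.
\end{Proposition}

Part (a) covers the usual smoothing spline spaces. Part (b) adds monotone functions, balls of bounded variation and, more generally, convex hulls of bounded VC classes \cite[Section~2.6]{vdVW96}. Our asymptotic results use one further assumption.

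\begin{Assumption}\label{A4}
(a) $\Z$ is a compact metric space, $\G$ is equicontinuous and does not depend on $n$, and $W(\eta)\to0$ as $\eta\to0$.

(b) For every $r>0$, $\min_{i\le n}\#\{j\le n:\operatorname{dist}(z_i,z_j)\le r\}\to\infty$.
\end{Assumption}

Part (b) says that no design point is isolated. It holds almost surely for an i.i.d.\ sample from \textit{any} distribution on $\Z$. Indeed, in a finite partition of $\Z$ into sets of diameter at most $r$, each set either stays empty or receives infinitely many points.

The modulus (\ref{modulus}) is nonnegative, nondecreasing and concave, so $\omega_n(t\delta)\le t\omega_n(\delta)$ for $t\ge1$. For exact constants we use the information distance
\[
d_n(f,g)=\Bigl(\sum_{i=1}^n\bigl\{\Gamma(f(z_i))-\Gamma(g(z_i))\bigr\}^2\Bigr)^{1/2},\qquad\Gamma(a)=\int^aI(t)^{1/2}\,dt.
\]
For a nonempty convex subset $\G'$ of $\G$, define
\begin{equation}\label{Omega}
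\Omega_n(\delta;\G')=\sup\{L(f)-L(g): f\in\G',\ g\in\G,\ d_n(f,g)\le\delta\},\qquad\Omega_n(\delta)=\Omega_n(\delta;\G).
\end{equation}
Clearly $\omega_n(\delta I_{\max}^{-1/2})\le\Omega_n(\delta)\le\omega_n(\delta I_{\min}^{-1/2})$. Our weights come from the following form of the duality in \cite{D94}.

\begin{Lemma}\label{lem:dual}
Let $\mathcal D\subset\R^k\times\R$ be a bounded convex set containing the origin, and let $\|\cdot\|$ be a norm on $\R^k$ with dual norm $\|\cdot\|_*$. For $\delta>0$ put $\bar\omega=\sup\{l:(\Delta,l)\in\mathcal D,\ \|\Delta\|\le\delta\}$. Then there is $w\in\R^k$ such that
\[
l-\ip w\Delta\le\bar\omega-\delta\|w\|_*\qquad\text{for all }(\Delta,l)\in\mathcal D.
\]
\end{Lemma}

\section{Weighted functional Bahadur representation}\label{sec:fbr}

This section presents the main tool in finite samples and then derives a normal approximation from it.

\subsection{The representation}

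Let $\Theta\subset\I^n$ be a compact set containing the true vector $\theta=\vg$. Its width and diameter are
\[
W_\Theta=\sup_{|u|_2=1}E\sup_{a,a'\in\Theta}\sum_iu_i\xi_i(a_i-a_i'),\qquad D_\Theta=\sup_{a,a'\in\Theta}|a-a'|_\infty.
\]
We begin with a concentration inequality. For $\phi\in\{\ell,\psi\}$ and $u\in\R^n$, put $\phi_i(a)=\phi(Y_i;a_i)-\phi(Y_i;\theta_i)$ and
\[
Z(\phi,u)=\sup_{a\in\Theta}\Bigl|\sum_iu_i\{\phi_i(a)-E\phi_i(a)\}\Bigr|.
\]

\begin{Lemma}\label{lem:conc}
Under Assumption~\ref{A1}, for every $x\ge1$, with probability at least $1-e^{-x}$,
\[
Z(\phi,u)\le C\{(W_\Theta+D_\Theta\sqrt x)|u|_2+D_\Theta x|u|_\infty\}.
\]
\end{Lemma}

For nonrandom weights $w\in\R^n$, define the pilot fit and the one-step statistic by
\begin{equation}\label{Tw}
\hth\in\mathop{\arg\max}_{a\in\Theta}\sum_{i=1}^n|w_i|\,\ell(Y_i;a_i),\qquad
T(w)=\sum_{i=1}^nw_i\{\hth_i+\psi(Y_i;\hth_i)\}.
\end{equation}
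The maximizer is chosen as a measurable function of those $Y_i$ for which $w_i\ne0$. When $\Theta$ is convex and $\ell$ is given by (\ref{ql}), it solves a convex program. In normal regression $T(w)$ reduces to $\sum_iw_iY_i$.

\begin{Theorem}[Weighted functional Bahadur representation]\label{thm:fbr}
Suppose that Assumption~\ref{A1} holds. There is a constant $C_1$, depending only on $C_0$ and $\I$, such that for every $n$, $w\in\R^n$ and $x\ge1$, with probability at least $1-e^{-x}$,
\begin{equation}\label{fbr}
\Bigl|T(w)-\ip w\theta-\sum_{i=1}^nw_i\psi(Y_i;\theta_i)\Bigr|\le C_1\{(W_\Theta+D_\Theta\sqrt x)|w|_2+D_\Theta x|w|_\infty\}
\end{equation}
and
\begin{equation}\label{dev}
|T(w)-\ip w\theta|\le C_1\{(W_\Theta+\sqrt x)|w|_2+x|w|_\infty\}.
\end{equation}
\end{Theorem}

\begin{Remark}
The curvature of the model contributes an error of order $\sum_i|w_i|(\hth_i-\theta_i)^2$ to $T(w)$. For an unweighted pilot, this quantity is usually bounded through pointwise convergence rates, which is where conditions on the design and the eigenfunctions enter. For the pilot in (\ref{Tw}), it is dominated by the excess risk of the very criterion being maximized. The pilot need not be accurate where the weights are small.
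\end{Remark}

\subsection{Local asymptotic behavior}

The remainder in (\ref{fbr}) is negligible relative to $|w|_2$ when $\Theta$ has small width. To arrange this, we reserve a few observations and use them to confine $g$ to a small convex part of $\G$. The same step estimates the Fisher information.

\begin{Theorem}[Localization and normal approximation]\label{thm:clt}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold, and let $\eps\in(0,1)$. There are $\eta\in(0,\eps]$ and $n_0$ such that, for $n\ge n_0$, one can find a nonrandom set $S\subset\{1,\ldots,n\}$ and a statistic $\tth\in\I^n$ with the following properties. The statistic takes finitely many values and depends only on $(Y_i)_{i\in S}$. Put
\[
\tG=\{f\in\G:|\vf-\tth|_\infty\le\eta\},\qquad\|\Delta\|^2=\sum_{i\notin S}I(\tth_i)\Delta_i^2,\qquad s(w)^2=\sum_{i\notin S}\frac{w_i^2}{I(\tth_i)}.
\]

\textup{(i)} $P_g(g\in\tG)\ge1-\eps$ for every $g\in\G$.

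\textup{(ii)} $d_n(f,g)\le(1+\eps)\|\vf-\vg\|+\eps$ for all $f,g\in\tG$.

\textup{(iii)} Let $\Delta$ lie in the closure of $\{\vh:h\in\G-\G\}$ with $\|\Delta\|\ge\eps$, and let $w$ be a positive multiple of $(I(\tth_i)\Delta_i1\{i\notin S\})_{i\le n}$, both determined by $\tth$. Compute $T(w)$ with $\Theta$ equal to the closure of $\{\vf:f\in\tG\}$. Then, on the event $\{g\in\tG\}$,
\[
\sup_{t\in\R}\Bigl|P_g\Bigl(\frac{T(w)-\ip w\vg}{s(w)}\le t\Bigm|\tth\Bigr)-\Phi(t)\Bigr|\le\eps.
\]
\end{Theorem}

The integer $n_0$ does not depend on the direction $\Delta$. The asymptotic procedures below therefore need no condition on the functional or on the rate at which it can be estimated.

\section{Local inference}\label{sec:local}

We now consider a single functional $L(g)$. It may be a function value, a derivative, an integral, a jump, a value of an additive component or a coefficient in a partially linear model.

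\subsection{Finite-sample confidence intervals}

Define the minimax risk and the optimal half-length at confidence level $1-e^{-x}$ by
\[
R_n=\inf_{\widehat L}\sup_{g\in\G}\bigl\{E_g(\widehat L-L(g))^2\bigr\}^{1/2},
\]
\[
\chi_n(x)=\inf\Bigl\{\chi:\ \sup_{g\in\G}P_g(|\widehat L-L(g)|>\chi)\le e^{-x}\text{ for some }\widehat L\Bigr\}.
\]
In both definitions $\widehat L$ ranges over all estimates.

\begin{Theorem}[Optimal length for every design]\label{thm:finite}
Let $n$, the design and $L$ be arbitrary.

\textup{(i)} If Assumption~\ref{A1} holds and $W<\infty$, then for every $x\ge1$,
\[
\chi_n(x)\le\tfrac12\,\omega_n\bigl(C(W+\sqrt x)\bigr),\qquad R_n\le\omega_n\bigl(C(W+1)\bigr).
\]
Each bound is achieved by an estimate of the form $T(w)+b$ with nonrandom $w$ and $b$.

\textup{(ii)} If Assumptions \ref{A1}--\ref{A3} hold, then for every $x\ge2$,
\[
\chi_n(x)\ge\tfrac12\,\omega_n(c\sqrt x),\qquad R_n\ge c\,\omega_n(1).
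\]
\end{Theorem}

By concavity of the modulus, in a likelihood model we obtain
\begin{equation}\label{ratio}
c\le\frac{R_n}{\omega_n(1)}\le C(1+W),\qquad c\le\frac{\chi_n(x)}{\omega_n(\sqrt x)}\le C\Bigl(1+\frac W{\sqrt x}\Bigr),\quad x\ge2,
\end{equation}
whenever the denominators are positive. Up to constants, inference on $L(g)$ is thus exactly as hard as in normal regression with the same design and class. Example~\ref{ex:sharp} shows that the linear dependence on $W$ in the bound for $R_n$ is sharp.

\subsection{Exact asymptotic optimality}

A lower confidence bound $\widehat c_n$ is \textit{asymptotically honest} at level $1-\alpha$ if
\begin{equation}\label{honest}
\liminf_{n\to\infty}\inf_{g\in\G}P_g(\widehat c_n\le L(g))\ge1-\alpha.
\end{equation}
Following \cite{AK18}, we judge it by a quantile of the excess length $L(f)-\widehat c_n$, maximized over $f$ in a nonempty convex set $\G'\subset\G$. The choice $\G'=\G$ gives the minimax criterion. A singleton gives the best possible performance at one function. The set $\G'$ may depend on $n$.

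\begin{Theorem}[Optimal one-sided confidence bounds]\label{thm:one}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold. Fix $\alpha\in(0,1)$ and $\delta>0$.

\textup{(i)} There is $\widehat c_n$ satisfying (\ref{honest}) such that
\[
\liminf_{n\to\infty}\inf_{f\in\G'}P_f\bigl(L(f)-\widehat c_n\le\Omega_n(\delta;\G')\bigr)\ge\Phi(\delta-q_\alpha).
\]

\textup{(ii)} Suppose also that Assumption~\ref{A3} holds and $\Omega_n(\delta;\G')>0$. Then for every $\widehat c_n$ satisfying (\ref{honest}) and every $t\in(0,1)$,
\[
\limsup_{n\to\infty}\inf_{f\in\G'}P_f\bigl(L(f)-\widehat c_n\le t\,\Omega_n(\delta;\G')\bigr)\le\Phi(t\delta-q_\alpha).
\]
\end{Theorem}

In this sense, for $\beta>\alpha$, the smallest worst-case $\beta$-quantile of the excess length is asymptotically $\Omega_n(q_\alpha+\Phi^{-1}(\beta);\G')$, with no loss in the constant. The same construction gives two-sided intervals.

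\begin{Theorem}[Two-sided confidence intervals]\label{thm:two}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold, and let $\alpha\in(0,1/2)$. There is an interval with asymptotic coverage at least $1-\alpha$, uniformly over $\G$, whose length never exceeds
\begin{equation}\label{twolength}
\Omega_n(2q_{\alpha/2})\le\Bigl(\frac{q_{\alpha/2}}{q_\alpha}+o(1)\Bigr)\Omega_n(2q_\alpha).
\end{equation}
If Assumption~\ref{A3} also holds, every interval with this coverage has maximal length at least $(1-o(1))\Omega_n(2q_\alpha)$.
\end{Theorem}

At the 95\% level the ratio in (\ref{twolength}) is below $1.2$. These upper and lower bounds have the same form as those of \cite{D94} in the normal model.

\begin{Remark}\label{rem:tuning}
Shang and Cheng \cite{SC13} ask for empirical choices of the smoothing parameter and the penalty order. Theorem~\ref{thm:one} bounds what any such choice can achieve while remaining honest. Let $\G$ be symmetric about $g^\circ$. For $f,g\in\G$ we have $g^\circ-(f-g)/2\in\G$, and hence
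\[
\Omega_n(\delta;\{g^\circ\})\ge\tfrac12\,\omega_n(2\delta I_{\max}^{-1/2}).
\]
So even at the center of the class, an honest bound improves on the minimax one by at most a constant factor. For the normal model this is due to \cite{L97,CL04,AK18}.

Point estimates can adapt, by Lepski's method \cite{Le90}. Let $\G_1\subset\cdots\subset\G_J$ be convex classes, for example of decreasing smoothness. Form the interval of Theorem~\ref{thm:finite} for each, at level $1-\alpha/J$. Choose a point common to the intervals $k,\ldots,J$, with $k$ as small as possible. If $g\in\G_j$, then with probability at least $1-\alpha$ the error is no larger than the length of the $j$th interval.
\end{Remark}

\section{Global inference}\label{sec:global}

We turn to statements about the whole function.

\subsection{Simultaneous confidence band}

Write $\omega_{n,z}$ for the modulus of the functional $g\mapsto g(z)$. Call $\Z_0\subset\Z$ a \textit{$\tau$-net} if each $z\in\Z$ has a point $z'\in\Z_0$ with $\sup_{f\in\G}|f(z)-f(z')|\le\tau$.

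\begin{Corollary}[Simultaneous confidence band]\label{cor:band}
Suppose that Assumption~\ref{A1} holds, $W<\infty$, and there is a $\tau$-net with $p$ points. Let $\alpha\in(0,1)$ and $x=\max\{1,\log(p/\alpha)\}$. For every design there is an estimate $\widehat g$ such that
\[
\inf_{g\in\G}P_g\Bigl(|\widehat g(z)-g(z)|\le\tfrac12\,\omega_{n,z}\bigl(C(W+\sqrt x)\bigr)+2\tau\ \text{ for all }z\in\Z\Bigr)\ge1-\alpha.
\]
\end{Corollary}

Suppose that $\G$ is uniformly H\"older continuous on a bounded subset of $\R^d$. Then $\tau=1/n$ is achieved with $p$ polynomial in $n$. Apart from the term $2/n$, the half-width at $z$ is at most a multiple of $\sqrt{\log n}\,\omega_{n,z}(1)$. By Theorem~\ref{thm:finite}(ii), a half-width of order $\omega_{n,z}(1)$ is needed even for coverage at the single point $z$. The band thus follows the local resolution of the design, including its gaps and boundaries. Example~\ref{ex:tps} shows that it has the optimal order for Sobolev balls under regular designs.

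\subsection{Testing convex hypotheses}

Let $\mathcal A$ and $\mathcal B$ be nonempty convex subsets of $\G$, possibly depending on $n$, and consider
\begin{equation}\label{hyp}
H_0\colon g\in\mathcal A\quad\text{versus}\quad H_1\colon g\in\mathcal B.
\end{equation}
The null hypothesis may state that $g$ is linear, additive, monotone or everywhere below a threshold. The alternative may state that a given contrast violates it by a given amount. Put $\delta_n=\inf\{d_n(f,g):f\in\mathcal B,\ g\in\mathcal A\}$.

\begin{Theorem}[Tests between convex hypotheses]\label{thm:test}
Suppose that Assumption~\ref{A1} holds, and let $\alpha\in(0,1)$.

\textup{(i)} If $x\ge1$ and $|\vf-\vg|_2>C(W+\sqrt x)$ for all $f\in\mathcal B$ and $g\in\mathcal A$, then some test of (\ref{hyp}) has both error probabilities at most $e^{-x}$.

\textup{(ii)} If Assumptions \ref{A2} and \ref{A4} hold, there are tests $\varphi_n$ with
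\[
\sup_{g\in\mathcal A}E_g\varphi_n\le\alpha+o(1),\qquad\inf_{f\in\mathcal B}E_f\varphi_n\ge\Phi(\delta_n-q_\alpha)-o(1).
\]

\textup{(iii)} If Assumptions \ref{A2}--\ref{A4} hold, every sequence of tests with $\sup_{g\in\mathcal A}E_g\varphi_n\le\alpha+o(1)$ satisfies
\[
\inf_{f\in\mathcal B}E_f\varphi_n\le\Phi(\delta_n-q_\alpha)+o(1).
\]
\end{Theorem}

The bound in (iii) comes from a single pair of functions. Hence the closest pair is asymptotically least favorable, and the infinite-dimensional nuisance parameters in (\ref{hyp}) cost nothing further. The corresponding fact for convex sets of normal means goes back to Burnashev \cite{B79}; see also \cite{GJN15}.

\section{Examples}\label{sec:ex}

The first two examples evaluate the modulus for smoothing splines. The last two show that a new estimate and a condition on the class are both needed.

\begin{Example}[General reproducing kernel]\label{ex:rkhs}
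Let $\G$ be a ball of radius $M$ in an RKHS $\mathcal H$ with $K(z,z)\le\kappa^2$. Write $\mathbf K=(K(z_i,z_j))_{i,j}$ and $\mathbf k_z=(K(z_i,z))_i$, and put
\[
\sigma_n^2(z)=K(z,z)-\mathbf k_z^\top(\mathbf K+\mathrm{id})^{-1}\mathbf k_z=\sup\{h(z)^2:|\vh|_2^2+\|h\|_{\mathcal H}^2\le1\}.
\]
The second expression gives
\[
\min(\delta,2M)\,\sigma_n(z)\le\omega_{n,z}(\delta)\le(\delta^2+4M^2)^{1/2}\sigma_n(z).
\]
The quantity $\sigma_n(z)$ is the posterior standard deviation of Wahba \cite{W83} for unit noise variance and smoothing parameter $\lambda=1/n$. By (\ref{ratio}), it gives the optimal honest length for $g(z)$ in every likelihood model satisfying Assumptions \ref{A1}--\ref{A3}. The constants depend only on the model, $M$, $\kappa$ and the confidence level. For least squares in Sobolev spaces, the optimality of $\lambda\asymp1/n$ is shown in \cite{TZ24}.
\end{Example}

\begin{Example}[Thin-plate splines]\label{ex:tps}
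Let $\Z=[0,1]^d$, let $m>d/2$ be an integer, and put $\gamma=d/(2m)$. Consider
\[
\G=\{g\in H^m(\Z): J(g)\le M^2,\ g(\Z)\subset\I\},\qquad J(g)=\int|\nabla^mg|^2,
\]
where $\nabla^mg$ is the full tensor of $m$th derivatives. Let the design be an i.i.d.\ sample from a continuous positive density $\pi$. The class is bounded in $H^m(\Z)$, so Assumption~\ref{A4} holds almost surely.

\begin{Proposition}\label{prop:tps}
Under Assumptions \ref{A1}--\ref{A3}, the following hold for almost every design sequence.

\textup{(a)} If $L(g)=g(z_0)$ with $z_0$ an interior point, then
\[
\Omega_n(\delta)\sim A\,(2M)^\gamma\Bigl(\frac{\delta^2}{n\pi(z_0)I_{\min}}\Bigr)^{(1-\gamma)/2},\qquad
A^2=\frac{(2\pi)^{-d}}{\gamma^\gamma(1-\gamma)^{1-\gamma}}\int_{\R^d}\frac{d\zeta}{1+|\zeta|^{2m}}.
\]

\textup{(b)} The band of Corollary~\ref{cor:band} with $\tau=1/n$ has maximal width $O((\log n/n)^{(1-\gamma)/2})$. No band with coverage $1-\alpha$ over $\G$ has maximal width of smaller order.
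\end{Proposition}

Together with Theorem~\ref{thm:one}, part (a) gives the minimax excess length in closed form. For the cubic spline ($m=2$, $d=1$), $A=2^{1/4}3^{-3/8}$ and the rate is $n^{-3/8}$. This is slower than the rate $n^{-2/5}$ for integrated error, because an honest interval must allow all the roughness of $g$ to be concentrated near $z_0$.
\end{Example}

\begin{Example}[Failure of penalized likelihood]\label{ex:fail}
Consider Poisson regression with mean $e^{g(z)}$ on $\Z=\{1,2,\ldots\}$. Let $\G$ be the unit ball of $\ell^2$, the RKHS with kernel $K(j,j')=1\{j=j'\}$. Take $k$ observations at each of the sites $1,\ldots,k^2$, so that $n=k^3$, and let $L(g)=n^{-1}\sum_ig(z_i)$. Then $W\le2$ and $\omega_n(\delta)\le\delta n^{-1/2}$, so Theorem~\ref{thm:finite} gives $R_n\le Cn^{-1/2}$. Let $\widehat g_{n,\lambda}$ maximize
\[
\frac1n\sum_{i=1}^n\{Y_ig(z_i)-e^{g(z_i)}\}-\frac\lambda2\|g\|_{\ell^2}^2.
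\]

\begin{Proposition}\label{prop:fail}
For all large $k$,
\[
\inf_{\lambda>0}\sup_{g\in\G}|E_gL(\widehat g_{n,\lambda})-L(g)|\ge n^{-1/3}/640.
\]
\end{Proposition}

A large $\lambda$ produces shrinkage bias. A small $\lambda$ produces the incidental parameter bias of Neyman and Scott \cite{NS48}, which undersmoothing does not remove.
\end{Example}

\begin{Example}[Sharpness of the width condition]\label{ex:sharp}
Consider logistic regression on $\Z=\{-1,1\}^{\mathbb N}$, and write $z^{(j)}$ for the $j$th coordinate of $z$. Given $1/2\ge t_1\ge t_2\ge\cdots\ge0$, let $\I=[0,2]$ and
\[
\G=\Bigl\{b+\sum_j\beta_jt_jz^{(j)}:\ \tfrac12\le b\le\tfrac32,\ \sum_j|\beta_j|\le1\Bigr\}.
\]
Again take $L(g)=n^{-1}\sum_ig(z_i)$, so that $\omega_n(1)\le n^{-1/2}$.

\begin{Proposition}\label{prop:sharp}
There are absolute constants $c,C,N_0$ such that
\[
W\le C\Bigl(1+\sup_jt_j\sqrt{\log(j+1)}\Bigr).
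\]
Moreover, for every $N\ge N_0$ with $t_N>0$, some design of size $n=\lfloor(\log N)/(2t_N^2)\rfloor$ has
\[
R_n\ge ct_N^2\qquad\text{and}\qquad R_n\ge c\,t_N\sqrt{\log N}\,\omega_n(1).
\]
\end{Proposition}

Taking $t_j=t$ for $j\le N$ and $t_j=0$ afterwards shows that the factor $1+W$ in (\ref{ratio}) has the right order. Within this family, the modulus determines the minimax risk uniformly over designs and functionals if and only if $W<\infty$. For $t_j=\frac12\{\log(j+2)\}^{-1/\rho}$ the class is equicontinuous, and $W<\infty$ exactly when $\rho\le2$. When $\rho>2$, the minimax risk along the above designs is at least of order $n^{-2/(2+\rho)}$. In normal regression it is at most $n^{-1/2}$.
\end{Example}

\renewcommand{\thesection}{S}
\section{Proofs}\label{sec:proofs}

Assumption~\ref{A1} implies $EU(Y_i)\le C_0$, $EU(Y_i)^3\le C$ and $E\psi(Y_i;\theta_i)=0$, where $\theta_i=g(z_i)$. We use these facts without comment.

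\subsection{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
(a) Write $K_z=K(z,\cdot)$. Every $h\in\G-\G$ has norm at most $2M$, so
\[
\sum_iu_i\xi_ih(z_i)\le2M\Bigl\|\sum_iu_i\xi_iK_{z_i}\Bigr\|.
\]
The right side has mean at most $2M\kappa$.

If $K$ is continuous on a compact space, then $z\mapsto K_z$ is uniformly continuous, which gives equicontinuity. Given $\tau>0$, partition $\Z$ into $J$ cells on which $\|K_z-K_{z'}\|\le\tau$. In each occupied cell choose one design point, and let $z_i'$ be the point chosen in the cell of $z_i$. The terms $h(z_i)-h(z_i')$ contribute at most $2M\tau$ to (\ref{width}). The terms $h(z_i')$ contribute at most
\[
\eta\sum_{\text{cells }Q}E\Bigl|\sum_{z_i\in Q}u_i\xi_i\Bigr|\le\eta\sqrt J.
\]
Let $\eta\to0$ and then $\tau\to0$.

(b) The process in (\ref{width}) is sub-Gaussian for the $L_2(Q)$ distance, where $Q=\sum_iu_i^2\delta_{z_i}$. Its index set has $L_2(Q)$ radius at most $\min(\eta,|\I|)$. Both claims follow from Dudley's inequality \cite[Corollary~2.2.8]{vdVW96}.
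\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The open convex set $\mathcal O=\{(\Delta',l'):\|\Delta'\|<\delta,\ l'>\bar\omega\}$ is disjoint from $\mathcal D$. Hence there is $(u,a)\ne0$ with $al-\ip u\Delta\le al'-\ip u{\Delta'}$ for all $(\Delta,l)\in\mathcal D$ and $(\Delta',l')\in\mathcal O$. Letting $l'\to\infty$ shows that $a\ge0$. Taking the infimum over $\mathcal O$ gives
\[
al-\ip u\Delta\le a\bar\omega-\delta\|u\|_*.
\]
If $a=0$, evaluation at the origin forces $u=0$, which is impossible. Take $w=u/a$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:fbr}}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Put $v_i=|u_i|U(Y_i)$. Given the responses, $u_i\phi_i(a)$ is a $1$-Lipschitz function of $v_i(a_i-\theta_i)$ that vanishes at zero. Symmetrization and the contraction principle \cite[Lemma~6.3 and Theorem~4.12]{LT91} give
\[
EZ\le2E\sup_{a\in\Theta}\Bigl|\sum_i\xi_iu_i\phi_i(a)\Bigr|\le4E\sup_{a\in\Theta}\Bigl|\sum_i\xi_iv_i(a_i-\theta_i)\Bigr|\le4W_\Theta E|v|_2\le CW_\Theta|u|_2.
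\]
The third inequality uses $\theta\in\Theta$.

Replacing $Y_i$ by $y$ changes $Z$ by at most $|u_i|D_\Theta\{U(Y_i)+U(y)\}$. So the differences $X_i$ of the Doob martingale of $Z$ satisfy $|X_i|\le|u_i|D_\Theta\{U(Y_i)+C_0\}$, and this bound is independent of $Y_1,\ldots,Y_{i-1}$. For $0\le tD_\Theta|u|_\infty\le1/(2C_0)$, the inequality $e^y\le1+y+y^2e^{|y|}$ yields
\[
E(e^{tX_i}\mid Y_1,\ldots,Y_{i-1})\le\exp(Ct^2D_\Theta^2u_i^2).
\]
By Chernoff's bound, $Z-EZ\le CD_\Theta(\sqrt x|u|_2+x|u|_\infty)$ with probability at least $1-e^{-x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbr}]
Write $|w|$ for the vector with entries $|w_i|$. The definition of $\hth$ and Assumption~\ref{A1}(b) give
\[
0\le\sum_i|w_i|\{\ell(Y_i;\hth_i)-\ell(Y_i;\theta_i)\}\le Z(\ell,|w|)-C_0^{-1}\sum_i|w_i|(\hth_i-\theta_i)^2.
\]
Therefore
\begin{equation}\label{basic}
\sum_i|w_i|(\hth_i-\theta_i)^2\le C_0Z(\ell,|w|).
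\end{equation}
Let $\mu_i(a)=E\psi(Y_i;a)$. The quantity inside the absolute value in (\ref{fbr}) equals
\[
\sum_iw_i\{\hth_i+\mu_i(\hth_i)-\theta_i\}+\sum_iw_i\{\psi(Y_i;\hth_i)-\psi(Y_i;\theta_i)-\mu_i(\hth_i)\}.
\]
By Assumption~\ref{A1}(c) and (\ref{basic}), the first sum is at most $C_0^2Z(\ell,|w|)$ in absolute value. Since $\mu_i(\theta_i)=0$, the second is at most $Z(\psi,w)$ in absolute value. Lemma~\ref{lem:conc} bounds both.

By Bernstein's inequality, $|\sum_iw_i\psi(Y_i;\theta_i)|\le C(\sqrt x|w|_2+x|w|_\infty)$ with probability at least $1-e^{-x}$. Apply these three bounds with $x+\log3$ in place of $x$, and use $D_\Theta\le|\I|$ for (\ref{dev}).
\end{proof}

The next lemma shows that two functions which are hard to distinguish are uniformly close on the design.

\begin{Lemma}\label{lem:lev}
Under Assumption~\ref{A4}, for each integer $k_0\ge0$ there is a sequence $\nu_n\to0$ such that, for all $h\in\G-\G$ and all $S$ with at most $k_0$ elements,
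\begin{equation}\label{lev}
|\vh|_\infty\le\nu_n\max\Bigl\{1,\Bigl(\sum_{i\notin S}h(z_i)^2\Bigr)^{1/2}\Bigr\}.
\end{equation}
If Assumption~\ref{A2} also holds, then for fixed $t\in(0,1)$ and $\delta>0$, uniformly over $f,g\in\G$ with $d_n(f,g)\le\delta$,
\begin{equation}\label{scale}
d_n(f,f+t(g-f))\le t\delta+o(1).
\end{equation}
\end{Lemma}

\begin{proof}
The class $\G-\G$ is convex and contains zero. By scaling, it suffices to prove (\ref{lev}) when the sum is at most one. Fix $a>0$. By equicontinuity there is $r>0$ such that $|h(z_i)|\ge a$ implies $|h|\ge a/2$ within distance $r$ of $z_i$. For large $n$ this ball contains more than $k_0+4/a^2$ design points, so the sum would exceed one. Thus $|\vh|_\infty<a$ for large $n$, which proves (\ref{lev}).

If $d_n(f,g)\le\delta$, then (\ref{lev}) with $S=\emptyset$ gives $|\vf-\vg|_\infty=o(1)$. Now (\ref{scale}) follows from the mean value theorem and the uniform continuity of $I$.
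\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
In this proof constants may also depend on $I$. Fix $x\ge1$ with $e^{-x}\le\eps/4$. Choose $\eta\le\eps$ so small that
\begin{equation}\label{eta}
C_1I_{\max}^{1/2}\{W(2\eta)+4\eta x\}\le\eps/4,\qquad\frac{I(a)}{I(a')}\le1+\eps/4\quad\text{whenever }|a-a'|\le\eta.
\end{equation}

(i) Let $\tau=\eta^2/(64C_0^2)$, so that $\tau\le\eta/4$. Choose $r$ such that $|f(z)-f(z')|\le\tau$ for all $f\in\G$ when $\operatorname{dist}(z,z')\le r$. Let $x_1,\ldots,x_J$ be a maximal set of design points with pairwise distances exceeding $r$. By compactness, $J$ is bounded independently of $n$. For a fixed integer $k$ and all large $n$, we can choose sets $S_j$ of $k$ indices whose design points are within distance $r$ of $x_j$. Put $S=\bigcup_jS_j$.

Fix a finite grid in $\I$ such that every point of $\I$ is within $\tau$ of the grid. Let $\widetilde a_j$ maximize $\sum_{i\in S_j}\ell(Y_i;a)$ over the grid. Set $\tth_i=\widetilde a_j$, where $x_j$ is a point nearest to $z_i$.

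Let $a^*$ be a grid point within $\tau$ of $g(x_j)$, and let $a$ be a grid point with $|a-g(x_j)|>\eta/2$. For $i\in S_j$ we have $|a^*-\theta_i|\le2\tau$ and $|a-\theta_i|\ge\eta/4$. Hence
\[
E\{\ell(Y_i;a^*)-\ell(Y_i;a)\}\ge\frac{\eta^2}{16C_0}-2\tau C_0=\frac{\eta^2}{32C_0}.
\]
These differences have bounded variances, so Chebyshev's inequality gives $P_g(\widetilde a_j=a)\le C/(k\eta^4)$. Choose $k$ so large that the sum of these bounds over $j$ and $a$ is at most $\eps$. Then $|\tth-\vg|_\infty\le\eta/2+\tau\le\eta$ with probability at least $1-\eps$. The size of $S$ is bounded by a constant $k_0$. Let $\nu_n$ be the corresponding sequence in Lemma~\ref{lem:lev}.

(ii) For $f,g\in\tG$ and $h=f-g$, the mean value theorem gives $d_n(f,g)^2=\sum_iI(a_i)h(z_i)^2$ with $|a_i-\tth_i|\le\eta$. By (\ref{eta}) and (\ref{lev}),
\[
d_n(f,g)\le(1+\eps/4)^{1/2}\|\vh\|+(k_0I_{\max})^{1/2}\nu_n\bigl(1+I_{\min}^{-1/2}\|\vh\|\bigr).
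\]
This proves (ii) for large $n$.

(iii) Condition on a value of $\tth$ for which $g\in\tG$. Then $w$ and $\Theta$ are fixed, and the responses outside $S$ keep their distribution. We have $D_\Theta\le2\eta$, $W_\Theta\le W(2\eta)$ and $|w|_2\le I_{\max}^{1/2}s(w)$. By (\ref{fbr}) and (\ref{eta}), the remainder is at most $\eps s(w)/4$ with probability at least $1-\eps/4$.

The linear term has variance $\sigma^2=\sum_iw_i^2/I(\theta_i)$, which is within a factor $1+\eps/4$ of $s(w)^2$. Inequality (\ref{lev}) extends to $\Delta$ by continuity, so
\[
\frac{|w|_\infty}{s(w)}\le I_{\max}\frac{|\Delta|_\infty}{\|\Delta\|}\le I_{\max}\nu_n\bigl(\eps^{-1}+I_{\min}^{-1/2}\bigr)\to0.
\]
By the Berry--Esseen theorem, the linear term divided by $\sigma$ is within Kolmogorov distance $C|w|_\infty/\sigma\le\eps/4$ of $N(0,1)$ for large $n$. Replacing $\sigma$ by $s(w)$ adds at most $\eps/4$ to this distance, and the remainder adds at most $\eps/2$.
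\end{proof}

\subsection{Proofs for Sections \ref{sec:local} and \ref{sec:global}}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i) Let $\Theta$ be the closure of $\{\vf:f\in\G\}$, and put
\[
r=W+\sqrt x,\qquad N(w)=C_1(r|w|_2+r^2|w|_\infty).
\]
By (\ref{dev}),
\begin{equation}\label{Nw}
P_g\bigl(|T(w)-\ip w\vg|>N(w)\bigr)\le e^{-x}\qquad\text{for all }g\in\G.
\end{equation}
The norm $N$ is the support function of
\[
\mathcal U=\{u+u':|u|_2\le C_1r,\ |u'|_1\le C_1r^2\}.
\]
If $h\in\G-\G$ and $\vh\in3\mathcal U$, then $|\vh|_2^2\le3N(\vh)\le3C_1(r|\vh|_2+r^2|\I|)$. Solving this inequality gives a constant $C_2$ such that
\begin{equation}\label{U}
h\in\G-\G\ \text{ and }\ \vh\in3\mathcal U\quad\Longrightarrow\quad|\vh|_2\le C_2r.
\end{equation}

Apply Lemma~\ref{lem:dual} with $\delta=2$, the norm whose unit ball is $\mathcal U$, and $\mathcal D=\{(\vf-\vg,L(f)-L(g)):f,g\in\G\}$. By (\ref{U}), $\bar\omega\le\omega_n(C_2r)$. Let $b_-$ and $b_+$ be the infimum and supremum of $L(g)-\ip w\vg$ over $\G$. The lemma states that
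\[
b_+-b_-+2N(w)\le\bar\omega.
\]
Put $\widehat L=T(w)+(b_++b_-)/2$. Then
\[
|\widehat L-L(g)|\le\tfrac12(b_+-b_-)+|T(w)-\ip w\vg|.
\]
By (\ref{Nw}), this is at most $\bar\omega/2$ with probability at least $1-e^{-x}$.

For the risk, use the same estimate with $x=1$. By (\ref{dev}), $|T(w)-\ip w\vg|$ exceeds $yN(w)$ with probability at most $e^{-y}$ for every $y\ge1$. Its second moment is therefore at most $(1+4/e)N(w)^2\le4N(w)^2$. So the root mean squared error is at most $\bar\omega$.

(ii) We work in the submodel of Assumption~\ref{A3}. By Taylor's formula, the Kullback--Leibler divergence $\mathrm{KL}$ between $P_g$ and $P_f$ is at most $C_0|\vf-\vg|_2^2/2$. Suppose that $\widehat L\pm\chi$ has coverage $1-e^{-x}$ and $2\chi<\omega_n(\sqrt{x/(2C_0)})$. Then there are $f,g\in\G$ with $L(f)-L(g)>2\chi$ and $\mathrm{KL}\le x/4$. The interval gives a test between them whose error probabilities sum to at most $2e^{-x}$. For any test this sum is at least $\frac12e^{-\mathrm{KL}}$ \cite[Theorem~2.2]{T09}. Hence $3x/4\le\log4$, which is false for $x\ge2$.

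Finally, Markov's inequality gives $\chi_n(2)\le eR_n$. Together with concavity of $\omega_n$, this proves the bound on $R_n$.
\end{proof}

The exact lower bounds use the following two-point lemma, in which $P_g$ refers to the submodel of Assumption~\ref{A3}.

\begin{Lemma}\label{lem:two}
Suppose that Assumptions \ref{A1}--\ref{A4} hold. Let $f_n,g_n\in\G$ satisfy $\limsup d_n(f_n,g_n)\le\delta<\infty$. If $\limsup E_{g_n}\varphi_n\le\alpha$, then $\limsup E_{f_n}\varphi_n\le\Phi(\delta-q_\alpha)$.
\end{Lemma}

\begin{proof}
Passing to a subsequence, assume that $d_n(f_n,g_n)\to\delta_0\le\delta$. Put $\theta=\vg_n$ and $\Delta=\vf_n-\vg_n$. Then $|\Delta|_2$ is bounded, $|\Delta|_\infty\to0$ by Lemma~\ref{lem:lev}, and $\sum_iI(\theta_i)\Delta_i^2\to\delta_0^2$. The log likelihood ratio equals
\[
\sum_i\Delta_i\,\partial_\theta\log p(Y_i;\theta_i)+\frac12\sum_i\Delta_i^2\,\partial_\theta^2\log p(Y_i;\theta_i)+O\Bigl(\sum_i|\Delta_i|^3U(Y_i)\Bigr).
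\]
Under $P_{g_n}$, the first term converges to $N(0,\delta_0^2)$ by Lyapunov's theorem. The second converges to $-\delta_0^2/2$ by Chebyshev's inequality, and the third tends to zero in mean. If $\delta_0=0$, the total variation distance tends to zero. Otherwise, Le Cam's third lemma and the Neyman--Pearson lemma bound the limiting power by $\Phi(\delta_0-q_\alpha)$; see \cite[Chapters 6 and 15]{vdV98}.
\end{proof}

In the next three proofs we construct, for each small $\eps$ and all $n\ge n_0(\eps)$, a procedure whose probabilities miss their targets by an amount that tends to zero with $\eps$. The stated limits follow by letting $\eps=\eps_n\to0$ so slowly that $n\ge n_0(\eps_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
(i) Take $\eps$ so small that $\delta'=(\delta-\eps)/(1+\eps)\ge\eps$, and use the notation of Theorem~\ref{thm:clt}. If $\G'\cap\tG$ is empty, put $\widehat c_n=\inf_{\G}L$. Otherwise apply Lemma~\ref{lem:dual} with radius $\delta'$ and norm $\|\cdot\|$ to
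\[
\mathcal D=\bigl\{\bigl((f(z_i)-g(z_i))_{i\notin S},\ L(f)-L(g)\bigr): f\in\G'\cap\tG,\ g\in\tG\bigr\}.
\]
The dual norm is $s(\cdot)$, and Theorem~\ref{thm:clt}(ii) gives $\bar\omega\le\Omega_n(\delta;\G')$. Extend $w$ by zero on $S$, and put $b(g)=L(g)-\ip w\vg$ and $b_-=\inf_{\tG}b$. Then
\begin{equation}\label{bias}
b(f)-b_-\le\bar\omega-\delta's(w)\qquad\text{for all }f\in\G'\cap\tG.
\end{equation}

We check that a nonzero $w$ has the form required in Theorem~\ref{thm:clt}(iii). Take pairs $(f,g)$ as in $\mathcal D$ with $\|\vf-\vg\|\le\delta'$ and $L(f)-L(g)\to\bar\omega$. Let $\Delta$ be a limit point of the vectors $\vf-\vg$. The inequality of Lemma~\ref{lem:dual} gives
\[
\ip w\Delta\ge\delta's(w)\ge\|\Delta\|s(w).
\]
Thus equality holds in the Cauchy--Schwarz inequality. It follows that $\|\Delta\|=\delta'$ and that $w$ is a positive multiple of $(I(\tth_i)\Delta_i1\{i\notin S\})_{i\le n}$.

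Define $\widehat c_n=T(w)+b_--q_\alpha s(w)$. If $w=0$, then $T(w)=0$, and coverage and the excess length bound hold surely when the true function is in $\tG$. Otherwise put $X=(T(w)-\ip w\vg)/s(w)$, where $g$ is the true function. Then
\[
L(g)-\widehat c_n=b(g)-b_-+(q_\alpha-X)s(w).
\]
If $g\in\tG$, this is nonnegative when $X\le q_\alpha$. If $g\in\G'\cap\tG$, then by (\ref{bias}) it is at most $\bar\omega$ when $X\ge q_\alpha-\delta'$. By parts (i) and (iii) of Theorem~\ref{thm:clt}, the coverage is at least $1-\alpha-2\eps$, and the excess length bound holds with probability at least $\Phi(\delta'-q_\alpha)-2\eps$.

(ii) Abbreviate $\Omega=\Omega_n(\delta;\G')$ and fix $t'\in(t,1)$. Choose $f_n\in\G'$ and $g_n\in\G$ with $d_n(f_n,g_n)\le\delta$ and $L(f_n)-L(g_n)>(t/t')\Omega$. The function $g_n'=f_n+t'(g_n-f_n)$ belongs to $\G$ and satisfies $L(f_n)-L(g_n')>t\Omega$. By (\ref{scale}), $d_n(f_n,g_n')\le t'\delta+o(1)$.

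The test that rejects when $\widehat c_n>L(g_n')$ has asymptotic level $\alpha$ under $g_n'$. It rejects whenever $L(f_n)-\widehat c_n\le t\Omega$. By Lemma~\ref{lem:two}, this event has limiting $P_{f_n}$-probability at most $\Phi(t'\delta-q_\alpha)$. Let $t'\downarrow t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Use the preceding construction with $\G'=\G$ and $\delta=2q_{\alpha/2}$, and put $b_+=\sup_{\tG}b$. Report
\[
\bigl[T(w)+b_--\delta's(w)/2,\ T(w)+b_++\delta's(w)/2\bigr],
\]
or a single point if $\tG$ is empty. By (\ref{bias}), the length is at most $\bar\omega\le\Omega_n(\delta)$. The interval contains $L(g)$ when $g\in\tG$ and $|T(w)-\ip w\vg|\le\delta's(w)/2$. This event has probability at least $2\Phi(\delta'/2)-1-3\eps$.

For $t<q_\alpha/q_{\alpha/2}$, shrinking pairs as in (\ref{scale}) gives $\Omega_n(2q_\alpha)\ge t\,\Omega_n(2q_{\alpha/2})$ for large $n$. This proves (\ref{twolength}).

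For the lower bound, suppose that along a subsequence $\Omega_n(2q_\alpha)>0$ and the maximal length is at most $t\,\Omega_n(2q_\alpha)$, with $t<t'<1$. As in the proof of Theorem~\ref{thm:one}(ii), there are $f_n,g_n'\in\G$ whose values of $L$ differ by more than this length, with $d_n(f_n,g_n')\le2t'q_\alpha+o(1)$. Reject $g_n'$ when the interval misses $L(g_n')$. This test has asymptotic level $\alpha$ and power at least $1-\alpha-o(1)$. Lemma~\ref{lem:two} bounds its limiting power by $\Phi((2t'-1)q_\alpha)<1-\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(i) Use the notation of the proof of Theorem~\ref{thm:finite}, with $C=C_2$. By (\ref{U}), the convex set $\{\vf-\vg:f\in\mathcal B,\ g\in\mathcal A\}$ is disjoint from $3\mathcal U$. So there is $w\ne0$ with $\ip w{\vf-\vg}\ge3N(w)$ for all such pairs. Reject when
\[
T(w)>\sup_{g\in\mathcal A}\ip w\vg+N(w).
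\]
By (\ref{Nw}), both error probabilities are at most $e^{-x}$.

(ii) Use the notation of Theorem~\ref{thm:clt}. If $\mathcal A\cap\tG$ is empty, reject. If it is nonempty and $\mathcal B\cap\tG$ is empty, accept. These decisions are correct whenever the true function is in $\tG$. In the remaining case, let $\Delta$ minimize $\|\cdot\|$ over the closure of
\[
\{\vf-\vg:f\in\mathcal B\cap\tG,\ g\in\mathcal A\cap\tG\}.
\]
By Theorem~\ref{thm:clt}(ii), $\|\Delta\|\ge(\delta_n-\eps)/(1+\eps)$.

If $\|\Delta\|<\eps$, reject with probability $\alpha$, and note that $\alpha\ge\Phi(\|\Delta\|-q_\alpha)-\eps$. Otherwise put $w_i=I(\tth_i)\Delta_i1\{i\notin S\}$, so that $s(w)=\|\Delta\|$. Minimality of $\Delta$ gives $\ip w{\vf-\vg}\ge\|\Delta\|s(w)$ for all the pairs above. Reject when
\[
T(w)>\sup_{g\in\mathcal A\cap\tG}\ip w\vg+q_\alpha s(w).
\]
By Theorem~\ref{thm:clt}, the resulting test has size at most $\alpha+2\eps$ and power at least
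\[
\Phi\Bigl(\frac{\delta_n-\eps}{1+\eps}-q_\alpha\Bigr)-2\eps.
\]
As $\eps\to0$, this tends to $\Phi(\delta_n-q_\alpha)$ uniformly in $\delta_n\ge0$.

(iii) It suffices to consider subsequences on which $\delta_n$ converges in $[0,\infty]$. The claim is trivial if the limit is infinite. Otherwise apply Lemma~\ref{lem:two} to $f_n\in\mathcal B$ and $g_n\in\mathcal A$ with $d_n(f_n,g_n)\le\delta_n+1/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
At each point $z'$ of the net, use the estimate of Theorem~\ref{thm:finite}(i). With probability at least $1-\alpha$, all $p$ error bounds hold. Put $\widehat g(z)=\widehat g(z')$, where $z'$ is the net point assigned to $z$. The result follows from $|g(z)-g(z')|\le\tau$ and $\omega_{n,z'}\le\omega_{n,z}+2\tau$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ex}}

\begin{proof}[Proof of Proposition~\ref{prop:tps}]
Here constants may depend on $m$, $d$, $M$ and the design density.

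(a) We first recall a classical inequality. Put $A_0=(2\pi)^{-d}\int(1+|\zeta|^{2m})^{-1}d\zeta$. For $H\in H^m(\R^d)$ and $\lambda>0$, Fourier inversion and the Cauchy--Schwarz inequality give
\[
H(0)^2\le A_0\lambda^{-\gamma}\bigl(\|H\|_{L_2}^2+\lambda\|\nabla^mH\|_{L_2}^2\bigr).
\]
Minimizing over $\lambda$, we obtain
\begin{equation}\label{GN}
|H(0)|\le A\|H\|_{L_2}^{1-\gamma}\|\nabla^mH\|_{L_2}^\gamma.
\end{equation}
Equality holds when the Fourier transform of $H$ is $(1+|\zeta|^{2m})^{-1}$. By scaling and dilation, it is attained for any prescribed positive values of the two norms.

Let $b=n^{-1/(2m)}$ and $\mu_n=(nb^d)^{-1}\sum_i\delta_{(z_i-z_0)/b}$. Since $nb^d=n^{1-\gamma}$, Bernstein's inequality and the Borel--Cantelli lemma show that $\mu_n$ converges vaguely to $\pi(z_0)$ times Lebesgue measure, almost surely. For a function $h_n$ put $H_n(y)=n^{(1-\gamma)/2}h_n(z_0+by)$. Then
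\[
\int|\nabla^mH_n|^2=J(h_n),\qquad\int H_n^2\,d\mu_n=|\vh_n|_2^2.
\]

Suppose that $h_n=f_n-g_n$ with $f_n,g_n\in\G$ and $d_n(f_n,g_n)\le\delta$. The two integrals are then at most $4M^2$ and $\delta^2/I_{\min}$. On a fixed ball, the Poincar\'e inequality writes $H_n$ as a polynomial of degree below $m$ plus a function that is bounded in $H^m$, hence uniformly bounded. The polynomial is therefore bounded in $L_2(\mu_n)$ on the ball. Its coefficients are bounded, because the Gram matrix of the monomials converges to a nonsingular limit. So every subsequence of $H_n$ has a further subsequence that converges locally uniformly, and locally weakly in $H^m$. The limit $H$ satisfies
\[
\|\nabla^mH\|_{L_2}\le2M,\qquad\|H\|_{L_2}^2\le\frac{\delta^2}{\pi(z_0)I_{\min}}.
\]
Now (\ref{GN}) gives the upper bound on $\Omega_n(\delta)$.

Conversely, let $a$ be interior to $\I$. Let $H$ be smooth with compact support, $\|\nabla^mH\|_{L_2}\le2M$ and $I(a)\pi(z_0)\|H\|_{L_2}^2<\delta^2$. Define $h_n$ by $H_n=H$. For large $n$, the functions $a\pm h_n/2$ belong to $\G$ and are at distance at most $\delta$. Hence $\Omega_n(\delta)\ge n^{-(1-\gamma)/2}H(0)$. Let $I(a)$ approach $I_{\min}$, and let $H$ approach an extremal function of (\ref{GN}) in $H^m(\R^d)$.

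(b) Fix $c_1>0$. By Bernstein's inequality on a grid, almost surely for all large $n$, every cube in $\Z$ of side at least $c_1n^{-1/(2m)}$ contains a number of design points comparable to $n$ times its volume.

Let $1\le\delta\le\sqrt n$ and $b=(\delta^2/n)^{1/(2m)}$. Let $Q\subset\Z$ be a cube of side $b$ containing $z$, and let $h\in\G-\G$ satisfy $|\vh|_2\le\delta$. By the Poincar\'e and Sobolev inequalities, there is a polynomial $P$ of degree below $m$ with $\sup_Q|h-P|\le Cb^{m-d/2}$. By Markov's polynomial inequality, $|P|\ge\frac12\sup_Q|P|$ on a subcube of side $c_1b$, for a suitable $c_1=c_1(m,d)$. Counting the design points in this subcube gives
\[
|h(z)|\le C\{b^{m-d/2}+\delta(nb^d)^{-1/2}\}\le C(\delta^2/n)^{(1-\gamma)/2}.
\]
This bounds $\omega_{n,z}(\delta)$ uniformly in $z$. Taking $\delta$ of order $\sqrt{\log n}$ gives the stated width.

For the lower bound let $b=(\log n/n)^{1/(2m)}$. Add to a constant in the interior of $\I$ one of $cb^{-d}$ smooth bumps, with disjoint supports of side $b$ and height $\epsilon b^{m-d/2}$. For small $\epsilon$ these functions belong to $\G$. Their pairwise Kullback--Leibler divergences are at most $C\epsilon^2\log n$, while the logarithm of their number is of order $\log n$. An honest band narrower than the height of a bump would identify the bump with probability at least $1-\alpha$. For small $\epsilon$ this contradicts Fano's lemma \cite[Section~2.7.1]{T09}.
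\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $g$ equal $b$ at the first $k^2$ sites and zero elsewhere, with $0\le b\le1/k$. Then $g\in\G$ and $L(g)=b$. The penalized likelihood separates over sites. The fitted value $V$ at one site solves
\[
\overline Y-e^V=uV,\qquad u=n\lambda/k,
\]
where $\overline Y$ is the mean response at that site. Since $|V|\le|\overline Y-1|/u$, both $V$ and $e^V$ are integrable. We have $E_gL(\widehat g_{n,\lambda})=EV$ and
\begin{equation}\label{jensen}
(1+u)EV=e^b-1-E(e^V-1-V).
\end{equation}

If $u\ge1$, take $b=1/k\le1/2$. Then $EV\le(e^b-1)/2\le3b/4$, and the absolute bias is at least $1/(4k)$.

If $u<1$, take $b=0$. By the central limit theorem, $\overline Y\ge1+k^{-1/2}$ with probability at least $1/10$ for large $k$. On this event $V\ge k^{-1/2}/4$, because otherwise $e^V-1+uV<k^{-1/2}$. There $e^V-1-V\ge V^2/2\ge1/(32k)$. Now (\ref{jensen}) gives $EV\le-1/(640k)$. Since $k=n^{1/3}$, the proof is complete.
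\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For any design and unit vector $u$, the expectation in (\ref{width}) is at most $1+2E\sup_jt_j|X_j|$, where $X_j=\sum_iu_i\xi_iz_i^{(j)}$. Since $P(|X_j|>y)\le2e^{-y^2/2}$, a union bound gives the first claim.

Write $t=t_N$, let $F$ be the logistic function, and put
\[
p=\frac{F(1+t)+F(1-t)}2,\qquad v=\frac{F(1+t)-F(1-t)}2.
\]
Since $v\le t/4$ and $F(1/2)\le p\le F(1)$, we have $v^2/\{p(1-p)\}\le t^2$. Let $g_0$ be the constant $F^{-1}(p)$, and let $g_j(z)=1+tz^{(j)}$ for $1\le j\le N$. All these functions belong to $\G$. Since $F''$ is negative on $[1/2,3/2]$, there is an absolute constant $c_1>0$ with $L(g_0)\le1-c_1t^2$. Call $j$ \textit{bad} if $|n^{-1}\sum_iz_i^{(j)}|>c_1t/2$. If $j$ is not bad, then $L(g_j)\ge1-c_1t^2/2$.

The likelihood ratio of $g_j$ to $g_0$ and its second moments are
\[
\Lambda_j=\prod_i\Bigl(1+vz_i^{(j)}\frac{Y_i-p}{p(1-p)}\Bigr),\qquad
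E_{g_0}\Lambda_j\Lambda_{j'}=\prod_i\Bigl(1+\frac{v^2z_i^{(j)}z_i^{(j')}}{p(1-p)}\Bigr).
\]
Draw all coordinates of the design as independent random signs. The last product has mean one if $j\ne j'$, and it is at most $e^{nt^2}\le\sqrt N$ if $j=j'$. Hence the chi-square divergence of $\overline P=N^{-1}\sum_{j=1}^NP_{g_j}$ from $P_{g_0}$ has mean at most $N^{-1/2}$. By Chebyshev's inequality, the proportion of bad indices has mean at most $4/(c_1^2nt^2)\le16/(c_1^2\log N)$. So for $N\ge N_0$ there is a design on which both quantities are at most $0.01$.

On this design the total variation distance between $\overline P$ and $P_{g_0}$ is at most $0.05$. For any estimate, the event $\mathcal E=\{\widehat L\ge1-3c_1t^2/4\}$ therefore satisfies
\[
P_{g_0}(\mathcal E)+\max_{j\text{ not bad}}P_{g_j}(\mathcal E^c)\ge0.94.
\]
Under one of these functions, the error is at least $c_1t^2/4$ with probability at least $0.47$. Thus $R_n\ge ct^2$. Since $\omega_n(1)\le n^{-1/2}\le2t/\sqrt{\log N}$, the last claim follows.
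\end{proof}

\end{document}
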